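\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newcommand{\D}{{\cal D}}
\newcommand{\T}{{\cal T}}
\newcommand{\An}{{\cal A}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Chiral anomaly in spacetimes with torsion defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euclidean Dirac operator for torsion that is singular on points,
strings or rougher sets, so that the Nieh--Yan number need not vanish. Without
perturbation theory, we prove that the index exists and keeps its
{\em Riemannian} value if the Nieh--Yan charge in small balls stays uniformly
below $8\pi$ per unit of cross-sectional area. The constant is {\em sharp}: a
string that reaches it leaves no Fredholm index. Neither does a defect of one
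sign with charge on a set of dimension less than two. A conical point defect of
strength $a$ shifts the index by $\mp(n^3-n)/3$, where
$n=\lfloor|a|\rfloor$. Singular torsion can thus alter the chiral anomaly, but
through the local density of its charge and not through the Nieh--Yan number.
\end{abstract}

\maketitle

%*********************************************
\section{Introduction}

For smooth torsion, the axial anomaly is known from heat kernel and path
integral calculations \cite{Ob83,Bismut,OMBH,PW}. These produce the Nieh--Yan
four--form \cite{NY} multiplied by the square of a regulator mass. Chandia and
Zanelli \cite{CZ} proposed to keep this term, whereas Mielke and Kreimer
\cite{MK} argued that it has to be subtracted. More recently, Erdmenger et al.\
\cite{EMMV} cancelled it by local counterterms, also in the presence of a
boundary.

No counterterm can change the integrated anomaly, which is the index of the
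Dirac operator. On a closed manifold smooth torsion does not affect the index,
but then the Nieh--Yan number is zero as well. The decisive case is therefore
that of {\em singular} torsion. Ref.~\cite{MK} addresses it by scaling arguments
and by a cosmic string whose Nieh--Yan form vanishes. Pointlike Nieh--Yan
charges were considered in Refs.~\cite{Li,RT}, and the second of these arrives
at a cutoff dependent index. Erdmenger et al.\ pointed out that the heat kernel
expansion does not exist for such fields. They concluded that, without
boundaries, the Nieh--Yan number vanishes whenever the index is well defined. We
know of no index theorem for torsion defects that carry Nieh--Yan charge.

We will prove one, using no expansion at the defect. There are three results.
\begin{enumerate}
\item[I.] If the Nieh--Yan charge of either sign in every small ball of radius
$r$ is at most $8\pi^2\kappa r^2$, with $\kappa<1$, the index exists and is
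independent of torsion. Nothing is assumed about the shape of the defects
(Sec.~\ref{sec:inv}).
\item[II.] Such defects add no localized term to the anomaly, for chiral
rotations that are constant near them. Conical point defects add an explicit
integer (Secs.~\ref{sec:cone} and \ref{sec:anom}).
\item[III.] The bound $\kappa<1$ cannot be improved. The index ceases to exist
for strings at the threshold, and for point or line charges of any strength
(Sec.~\ref{sec:string}).
\end{enumerate}
The first result extends the conclusion of Ref.~\cite{MK} to spacetimes with
arbitrary Nieh--Yan number. The other two show where that conclusion stops.

The closest earlier work is the treatment by Erd\H{o}s and Vougalter \cite{EV} of
the Aharonov--Casher theorem \cite{AC} for measure valued magnetic fields in the
plane. From it we take the definition of the operator through a scalar
potential, and the use of Muckenhoupt's $A_2$ condition. In the cross-section of
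a straight string, our threshold reduces to their bound on point fluxes. In four
dimensions, however, finiteness of the measure does not control the potential.
Nor does a sign condition yield the usual weighted estimates \cite{RZ}.

%*********************************************
\section{Nieh--Yan term and torsion defects}

Let $X$ be a closed connected spin four--manifold with a smooth positive
definite metric, orthonormal coframe $\vartheta^\alpha$ and volume form $\eta$.
We write $|x-y|$ for the geodesic distance and $B_r(x)$ for geodesic balls. The
sign $\lesssim$ denotes an inequality up to a constant factor, and $C$ a
constant that may change from line to line.

The torsion $T^\alpha$ of a metric connection determines the axial one--form $A$
and the {\em Nieh--Yan form} $N$ by
\begin{equation}
{}^*\!A:=\vartheta^\alpha\wedge T_\alpha\,,\qquad N:=d\,{}^*\!A\,.
\end{equation}
In the notation of Ref.~\cite{MK}, $N=2\ell^2dC_{\rm TT}$. We do not introduce
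a length $\ell$, so the charges $\int N$ have the dimension of an area.

We assume that $A$ is integrable and that, as distributions, $dA$ is smooth and
$N$ is a {\em finite signed measure}, with positive and negative parts $N_\pm$.
Let $Z$ be the singular support of $N$. A compact subset of $Z$ at positive
distance from the rest of $Z$ is called a {\em defect}. Since $N(X)=0$, the
{\em Nieh--Yan number} of the regular region is
\begin{equation}
\int_{X\setminus Z}N=-N(Z)\,. \label{number}
\end{equation}

The Green function $g$ of the Laplacian $\Delta=\delta d\geq0$ obeys
\cite{Aubin}
\begin{equation}
\left|g(x,y)-\frac{1}{4\pi^2|x-y|^2}\right|\lesssim\frac1{|x-y|}\,.
\label{green}
\end{equation}
With its help we split the axial torsion as
\begin{equation}
A=4(b-d\varphi)\,,\qquad \varphi(x):=\frac14\int g(x,y)\,N(dy)\,.
\label{split}
\end{equation}
The one--form $b$ is coclosed and $db$ is smooth, hence $b$ is smooth. All
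singularities reside in the {\em potential} $\varphi$, which is smooth outside
$Z$. Conversely, every finite measure of total charge zero arises from a totally
antisymmetric torsion, namely that with $A=-4d\varphi$.

Two examples will recur. A {\em string} of strength $a$ has a closed embedded
surface $\Sigma$ as world sheet, with area measure $\delta_\Sigma$, and
\begin{equation}
N=8\pi a\left(\delta_\Sigma-\frac{{\rm area}\,\Sigma}{{\rm vol}\,X}\,
\eta\right). \label{string}
\end{equation}
A {\em conical point} of strength $a\neq0$ is an isolated point $p$ of $Z$ near
which
\begin{equation}
\varphi(x)=a\log\frac1{|x-p|}+O(1)\,. \label{cone}
\end{equation}
Its flat model is $A=4a\,dr/r$. For this model and for the string, a small ball
centered on the defect carries the charge $8\pi^2ar^2$ to leading order.

%*********************************************
\section{Dirac fields in singular Riemann--Cartan spacetime}

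We use anti-Hermitian matrices with
$\{\gamma^\alpha,\gamma^\beta\}=-2\delta^{\alpha\beta}$, and put
$\gamma_5=-\gamma^1\gamma^2\gamma^3\gamma^4$ and
$\gamma(\xi)=\xi_\alpha\gamma^\alpha$. Let $D^{\{\}}$ be the Riemannian Dirac
operator. The massless Hermitian Dirac operator with torsion is
\begin{equation}
\D=D^{\{\}}+\tfrac14\gamma(A)\gamma_5
=e^{-\varphi\gamma_5}\,P\,e^{-\varphi\gamma_5}\,,\qquad
P:=D^{\{\}}+\gamma(b)\gamma_5\,. \label{dirac}
\end{equation}
The second form is the familiar chiral rotation, cf.\ \cite{EMMV}. It contains
no derivative of $\varphi$, and we adopt it as the definition for singular
torsion. Thus, on
\begin{equation}
\T:=\left\{e^{\varphi\gamma_5}u\;:\;u\ \text{smooth on }X,\ \
e^{\varphi\gamma_5}u\in L^2,\ \ e^{-\varphi\gamma_5}Pu\in L^2\right\}
\end{equation}
we set $\D(e^{\varphi\gamma_5}u):=e^{-\varphi\gamma_5}Pu$. This operator is
symmetric and anticommutes with $\gamma_5$. If $\T$ is dense, the closure is
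again called $\D$, and its restrictions to $\gamma_5=\pm1$ are $\D^\pm$. Any
smooth function $\chi$ preserves $\T$, with bounded commutator
\begin{equation}
[\D,\chi]=\gamma(d\chi)\,. \label{comm}
\end{equation}
It therefore also preserves the domains of the closure and of the adjoint.

The operator $P$ is elliptic and self-adjoint, has smooth coefficients, and has
the same principal symbol as $D^{\{\}}$. By the Atiyah--Singer theorem
\cite{BGV}, $\ind P^+=\int_X\hat A$, where $\hat A=-p_1/24$ is the Riemannian
Pontrjagin term. Let $\Pi$ project on $\ker P$, and let $G$ be the inverse of
$P$ on the orthogonal complement. Then $G$ anticommutes with $\gamma_5$. As it
is a pseudodifferential operator of order $-1$, we have \cite{Stein}
\begin{equation}
PG=GP=1-\Pi\,,\qquad
|\nabla_x^kG(x,y)|\lesssim|x-y|^{-3-k}\,. \label{G}
\end{equation}

We call $\D$ {\em admissible} if it is self-adjoint with discrete spectrum and
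its eigenvalues, ordered by modulus, obey $|\lambda_l|\gtrsim l^{1/4}$ for large
$l$. The spectral condition means that the inclusion of the domain, with the
graph norm, into $L^2$ has singular values $O(l^{-1/4})$. For an even Schwartz
function $F$ with $F(0)=1$, the regularized {\em anomaly}
\begin{equation}
\An_M(\alpha):=\Tr\left[\alpha\,\gamma_5\,F(\D/M)\right] \label{anomaly}
\end{equation}
then exists for every smooth chiral angle $\alpha$. Inserting (\ref{comm})
between eigenspinors $\psi_l$ gives the exact Ward identity
\begin{equation}
\sum_{\lambda_l\neq0}\frac{F(\lambda_l/M)}{\lambda_l}
\langle\psi_l,\gamma(d\alpha)\gamma_5\psi_l\rangle
=2\An_M(\alpha)-2\sum_{\lambda_l=0}\langle\psi_l,\alpha\gamma_5\psi_l\rangle\,.
\label{ward}
\end{equation}
Its left side is the regularized axial current paired with $d\alpha$. Since
$\gamma_5$ reverses the sign of the eigenvalues,
\begin{equation}
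\An_M(1)=\ind\D:=\dim\ker\D^+-\dim\ker\D^- \label{MS}
\end{equation}
for all $F$ and $M$. Our task is to decide when $\D$ is admissible and to
evaluate these quantities.

%*********************************************
\section{Area law for the Nieh--Yan charge}

We say that $N$ obeys the {\em area law} if there are $0<\kappa<1$ and $r_0>0$
with
\begin{equation}
N_\pm\big(B_r(x)\big)\leq 8\pi\kappa\cdot\pi r^2
\qquad\text{for all }x\in X,\ r\leq r_0\,. \label{area}
\end{equation}
Then $N_\pm(B_r)\lesssim r^2$ for all $r$. Potentials of such measures are known
to be exponentially integrable \cite{Adams,HJ}. We need the precise exponent,
and obtain it from Hedberg's splitting of the integral \cite{Hedberg} and the
integrability of small powers of a maximal function, cf.\ \cite{CR}.

The error term in (\ref{green}) contributes a bounded function to $\varphi$, so
\begin{equation}
\varphi=U[N_+]-U[N_-]+O(1)\,,
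\end{equation}
where
\begin{equation}
U[\mu](x):=\frac1{16\pi^2}\int\frac{\mu(dy)}{|x-y|^2}
=\frac1{8\pi^2}\int_0^\infty\mu\big(B_t(x)\big)\frac{dt}{t^3}\,.
\label{layer}
\end{equation}
Fix a ball $B=B_r(z)$ with $r\leq r_0$, and let $\mu_\pm$ be the restriction of
$N_\pm$ to $B_{2r}(z)$. The potential of the remaining charge varies over $B$ by
at most
\begin{equation}
Cr\int_{|y-z|\geq2r}\frac{N_\pm(dy)}{|y-z|^3}
\lesssim r\int_{2r}^\infty\frac{dt}{t^2}\lesssim1\,.
\end{equation}
Both $U[\mu_\pm]$ are nonnegative. Hence there is a number $c_B$ such that
\begin{equation}
|\varphi-c_B|\leq\max\{U[\mu_+],U[\mu_-]\}+C\qquad\text{on }B\,.
\label{near}
\end{equation}

Let $\mu$ be either of $\mu_\pm$, so that $\mu(X)\lesssim r^2$. Put
\begin{equation}
m(x):=\sup_{t\leq r}t^{-4}\mu\big(B_t(x)\big)\,,\qquad
\delta:=\min\{r,m(x)^{-1/2}\}\,.
\end{equation}
In (\ref{layer}) we bound $\mu(B_t)$ by $mt^4$ for $t<\delta$, by
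$8\pi^2\kappa t^2$ for $\delta\leq t\leq r$, and by $\mu(X)$ for $t>r$. The
first and last ranges give bounded contributions, and we find
\begin{equation}
U[\mu](x)\leq\kappa\log\frac r\delta+C
=\frac\kappa2\log\max\{1,r^2m(x)\}+C\,.
\end{equation}
By the Hardy--Littlewood maximal theorem \cite{Stein}, the set where
$r^2m>\lambda$ has volume $\lesssim r^2\mu(X)/\lambda\lesssim r^4/\lambda$.
Every power of $\max\{1,r^2m\}$ with exponent below one therefore has a bounded
mean over $B$. Together with (\ref{near}), this yields
\begin{equation}
\int_Be^{s|\varphi-c_B|}\,\eta\lesssim r^4
\qquad\text{for }0<s<2/\kappa\,. \label{JN}
\end{equation}
Since $\kappa<1$, we may take $s=2$. Thus $e^{\pm\varphi}\in L^2$, and
$e^{2\varphi}$ satisfies the $A_2$ condition
\begin{equation}
\|e^{\varphi}\|_{L^2(B_r)}\,\|e^{-\varphi}\|_{L^2(B_r)}\lesssim r^4\,.
\label{A2}
\end{equation}
A finite covering extends this to $r>r_0$. The constants depend only on $X$,
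$\kappa$, $r_0$ and $s$.

%*********************************************
\section{Inverted Dirac operator}
\label{sec:inv}

Assume the area law. Let $k$ be any measurable kernel with
$|k(x,y)|\lesssim|x-y|^{-3}$, and let $K$ be the operator with kernel
$e^{\pm\varphi(x)}k(x,y)e^{\mp\varphi(y)}$. For dyadic $\delta$, denote by
$K_\delta$ its part with $\delta/2\leq|x-y|<\delta$.

Cover $X$ by $O(\delta^{-4})$ balls of radius $\delta$ such that the concentric
balls $B_i$ of radius $2\delta$ have bounded overlap. The kernel of $K_\delta$
is dominated by a constant times
\begin{equation}
\delta^{-3}\sum_i\big(1_{B_i}e^{\pm\varphi}\big)(x)\,
\big(1_{B_i}e^{\mp\varphi}\big)(y)\,. \label{dom}
\end{equation}
By (\ref{A2}), each term of the sum is a rank one kernel of norm
$\lesssim\delta^4$. Bounded overlap gives, for the operator and Hilbert--Schmidt
norms,
\begin{equation}
\|K_\delta\|\lesssim\delta\,,\qquad
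\|K_\delta\|_{\rm HS}^2\lesssim\delta^{-6}\delta^{-4}\delta^8=\delta^{-2}\,.
\label{shell}
\end{equation}
We sum the first bound over the scales below $\delta$ and the second over those
above. It follows that $K$ is compact, with singular values
$s_l\lesssim\delta+\delta^{-1}l^{-1/2}$. The choice $\delta\sim l^{-1/4}$ gives
\begin{equation}
s_l(K)\lesssim l^{-1/4}\,. \label{sing}
\end{equation}
This applies to both chiral blocks of
$Q:=e^{\varphi\gamma_5}Ge^{\varphi\gamma_5}$.

Because $e^{\pm\varphi}\in L^2$, every smooth $u$ gives an element of $\T$.
Moreover, both spaces $e^{\pm\varphi\gamma_5}C^\infty$ are dense in $L^2$: if
$\xi$ is orthogonal to one of them, the integrable spinor
$e^{\pm\varphi\gamma_5}\xi$ vanishes as a distribution.

Let $\psi$ lie in the domain of the adjoint, with $\D^*\psi=\xi$. Testing
against $\T$ shows that the integrable spinors $u=e^{-\varphi\gamma_5}\psi$ and
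$f=e^{\varphi\gamma_5}\xi$ satisfy $Pu=f$ as distributions on all of $X$. Hence
$\Pi f=0$ and $u=Gf+\Pi u$, that is,
\begin{equation}
\psi=Q\xi+e^{\varphi\gamma_5}\Pi e^{-\varphi\gamma_5}\psi\,. \label{rep}
\end{equation}
Choose smooth $f_i$ with $e^{-\varphi\gamma_5}f_i\to\xi$ in $L^2$. Then
$f_i\to f$ in $L^1$, so $\Pi f_i\to0$. The spinors
$\psi_i=e^{\varphi\gamma_5}(Gf_i+\Pi u)$ belong to $\T$, and
\begin{equation}
\psi_i\to\psi\,,\qquad
\D\psi_i=e^{-\varphi\gamma_5}(f_i-\Pi f_i)\to\xi\,.
\end{equation}
Thus $\D$ is self-adjoint. The last term of (\ref{rep}) is a bounded operator of
finite rank, so (\ref{sing}) gives the required growth of the eigenvalues.
Finally, (\ref{rep}) with $\xi=0$ identifies the zero modes. We have proved:

\medskip\noindent
{\bf Result I.} {\em If $N$ obeys the area law (\ref{area}), then $\D$ is
admissible, $\ker\D=e^{\varphi\gamma_5}\ker P$, and for every regulator $F$ and
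every $M$}
\begin{equation}
\An_M(1)=\ind\D=\int_X\hat A\,. \label{main}
\end{equation}

The choice of $\T$ amounts to a boundary condition on the defects. It is the one
selected by {\em thick cores}. To see this, keep $b$ fixed and let smooth forms
$N_i$ obey (\ref{area}) with common $\kappa$ and $r_0$ and converge weakly to
$N$. Their potentials are bounded in $W^{1,1}$ and thus converge to $\varphi$ in
$L^1$. By (\ref{JN}) with some $s>2$, $e^{\pm\varphi_i}\to e^{\pm\varphi}$ in
$L^2$. Each dyadic piece of $Q_i$ therefore converges in norm, and by the
uniform bound (\ref{shell}) so does $Q_i$. The orthogonal projectors $\Pi_i$ on
$e^{\varphi_i\gamma_5}\ker P$ converge as well. By (\ref{rep}), the inverse of
$\D_i$ on the complement of its kernel is $(1-\Pi_i)Q_i(1-\Pi_i)$. Hence
$\D_i\to\D$ in the norm resolvent sense, whatever the profile of the cores.

The smoothness of $dA$ can also be relaxed. Add to $b$ a one--form $b'\in L^p$
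with $p>\max\{4,2/(1-\kappa)\}$. H\"older's inequality and (\ref{JN}), with
$1/s=1/2-1/p$, show that $b'e^{\pm\varphi}\in L^2$. Used in (\ref{dom}), they
show that the dyadic pieces of $\gamma(b')\gamma_5Q$ are compact, with norms
$\lesssim\delta^{1-4/p}$. By (\ref{rep}) the new term is relatively compact. It
changes neither admissibility nor the index.

%*********************************************
\section{Conical torsion defects}
\label{sec:cone}

Now let $Z$ consist of one conical point $p$ of arbitrary strength $a>0$. We
will see that it imposes vanishing conditions at $p$. These are counted as in
the Riemann--Roch theorem of Gromov and Shubin \cite{GS}, and jumps of this kind
are familiar from weighted Sobolev spaces \cite{LM}. We give a direct derivation,
which includes the critical values of $a$ and settles self-adjointness.

Write $|x|$ for $|x-p|$, and put
\begin{equation}
n:=\max\{1,\lfloor a\rfloor\}\,,\qquad\theta:=a-n\in(-1,1)\,.
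\end{equation}
Let $L^2_w$ be the space with norm $\|e^\varphi u\|$, which is equivalent to
$\|\,|x|^{-a}u\|$. Polynomials will refer to normal coordinates and a smooth
spinor frame at $p$. Let $\chi$ be a cutoff in this chart, equal to one near
$p$. A bounded spinor of size $O(|x|^{n-1})$ lies in $L^2_w$. In contrast,
$\chi h\notin L^2_w$ for every nonzero polynomial $h$ of degree $\leq n-2$. For
$n=1$ there are no such polynomials.

Since $e^{-\varphi}$ is bounded, every smooth $u$ of negative chirality gives an
element of $\T$. Therefore $(\D^-)^*$ is unitarily equivalent to $P^+$, acting
in the sense of distributions on
\begin{equation}
E_0:=\{u\in L^2_w:\ \gamma_5u=u,\ Pu\in L^2_w\}\,.
\end{equation}
We compare $E_0$ with the larger space $E$ in which only $u\in L^2$ is required
instead of $u\in L^2_w$, with norm $\|\Pi u\|+\|e^\varphi Pu\|$. By (\ref{G}),
the map $P^+:E\to L^2_w$ has the kernel $\ker P^+$ and the range $\{\Pi f=0\}$.
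It is Fredholm, of index $\int\hat A$.

Let $H(x,y)$ be the Taylor polynomial of $G(x,y)$ in $x$ at $p$, of degree
$n-2$, and put $\tilde G:=G-\chi(x)H$. From (\ref{G}) we obtain
\begin{equation}
|x|^{-a}|\tilde G(x,y)|\,|y|^a\lesssim
\begin{cases}
|x|^{-1-\theta}|y|^{\theta-2} & \text{if }|x|\leq|y|/2\,,\\
|x|^{-2-\theta}|y|^{\theta-1} & \text{if }|y|\leq|x|/2\,,\\
|x-y|^{-3} & \text{otherwise.}
\end{cases}
\end{equation}
The first line is the Taylor remainder $|x|^{n-1}|y|^{-2-n}$. In the second, $G$
and all terms of $H$ are bounded by $|x|^{n-2}|y|^{-1-n}$. Since $|\theta|<1$,
the square of either line can be integrated over the smaller variable. What is
left is the inverse square of the larger one, which is integrable. These two
pieces are thus Hilbert--Schmidt. The third is covered by (\ref{sing}) with
$\varphi=0$. Hence $\tilde G$ is compact on $L^2_w$, with
$s_l\lesssim l^{-1/4}$.

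The coefficients of $H$, multiplied by $|y|^a$, are $O(|y|^{\theta-1})$ and thus
square integrable. They define bounded functionals on $L^2_w$. For $u\in E$ we
write $u=GPu+\Pi u$, and let $ju$ be the sum of $HPu$ and the Taylor polynomial
of $\Pi u$ of degree $n-2$. Then $j$ is a continuous map from $E$ to polynomials
of degree $\leq n-2$, and
\begin{equation}
u-\chi\,ju\in L^2_w\,. \label{jet}
\end{equation}
This property determines $ju$ uniquely, and shows that $E_0=\ker j$.

Smooth spinors $f$ that vanish near $p$ are dense in $L^2_w$. Recall that a
dense subspace stays dense in the kernel of finitely many continuous
functionals. Imposing $\Pi f=0$ and applying $G$, we see that smooth $u$ with
$Pu=0$ near $p$ are dense in $E$. Those with $ju=0$ are dense in $E_0$, and they
give elements of $\T$. It follows that $\D^+=(\D^-)^*$, so $\D$ is self-adjoint.
The inclusion $E_0\to L^2_w$ equals $\tilde GP$ up to finite rank. Since $\D^+$
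is Fredholm and $\D^2$ has the same nonzero spectrum in both chiralities, $\D$
is admissible. Its index is $\int\hat A-{\rm rank}\,j$.

By the same density, the range of $j$ is spanned by Taylor polynomials of local
solutions of $Pu=0$. Each $h$ in this range therefore satisfies
\begin{equation}
Ph=O(|x|^{n-2})\,,\qquad\deg h\leq n-2\,. \label{formal}
\end{equation}
The flat Dirac operator maps homogeneous polynomials of degree $k$ onto those of
degree $k-1$, because its square is the Laplacian. Given $h$ as in
(\ref{formal}), we can thus add a term of degree $n-1$ and obtain $h'$ with
$Ph'=O(|x|^{n-1})$. Then $\chi h'\in E$ and $j(\chi h')=h$. So (\ref{formal})
describes the range exactly. Solving it degree by degree leaves
$2\binom{k+3}3-2\binom{k+2}3=(k+1)(k+2)$ free coefficients in degree $k$, and
\begin{equation}
{\rm rank}\,j=\sum_{k=0}^{n-2}(k+1)(k+2)=\frac{n^3-n}3\,.
\end{equation}
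For $a<0$ the two chiralities exchange their roles. In both cases
\begin{equation}
\ind\D=\int_X\hat A-q(a)\,,\qquad
q(a):={\rm sgn}(a)\,\frac{\lfloor|a|\rfloor^3-\lfloor|a|\rfloor}{3}\,.
\label{jump}
\end{equation}

No other boundary condition reduces this shift. For $a>0$, the elements of $\T$
of negative chirality are bounded, as are their images under $\D$. Cutting them
off at distance $\epsilon$ from $p$ costs $O(\epsilon)$ in the graph norm. Any
self-adjoint realization of the operator on $X\setminus\{p\}$ with a
$\gamma_5$--invariant domain therefore extends $\D^-$ and restricts $\D^+$. Its
index is at most (\ref{jump}).

%*********************************************
\section{Chiral anomaly in the presence of defects}
\label{sec:anom}

For smooth torsion and $F(\lambda)=e^{-\lambda^2}$, the known heat kernel
coefficients \cite{Ob83,OMBH,PW} give
\begin{equation}
\An_M(\alpha)=\int\alpha\hat A-\int d\alpha\wedge
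\left(\frac{M^2}{16\pi^2}\,{}^*\!A+J\right)+O(M^{-2})\,, \label{smooth}
\end{equation}
where
\begin{equation}
J=c_1A\wedge dA+\frac1{96\pi^2}\,
{}^*\!\left(\nabla^\mu\nabla_\mu A+\tfrac14|A|^2A+c_2RA\right). \label{J}
\end{equation}
Here $\nabla$ and $R$ are the Riemannian derivative and curvature scalar. The
values of the universal constants $c_1$ and $c_2$ will not be needed.

To carry this over to defects, we first show that the anomaly is {\em local}, by
the wave equation method of Ref.~\cite{CGT}. Let $\D$ and $\D'$ be admissible,
with the same $b$ and with potentials that agree on an open set $V$. Let $\beta$
be smooth with compact support in $V$. For smooth real $h$, (\ref{comm}) gives
$e^h\D e^{-h}=\D-\gamma(dh)$, and hence
\begin{equation}
\|e^he^{is\D}e^{-h}\|\leq\exp\big(|s|\max|dh|\big)\,.
\end{equation}
Applied to large multiples of $h$, this shows that waves travel with speed at
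most one, even across defects. The two operators agree on spinors with compact
support in $V$. Thus $e^{is\D}\beta=e^{is\D'}\beta$ for $|s|<\epsilon$, with
some $\epsilon>0$.

Write $F(\lambda/M)$ as a Fourier integral over $s$, and split it by a smooth
cutoff that is supported in $|s|<\epsilon$ and equals one near $s=0$. The inner
part gives the same result for both operators. The outer part is
$O(M^{-k}(1+|\lambda|)^{-k})$ for every $k$, and admissibility turns this into a
bound on the trace norm. Therefore
\begin{equation}
\An_M(\beta)\simeq\An'_M(\beta)\,, \label{local}
\end{equation}
where $\simeq$ means equality up to $O(M^{-k})$ for every $k$.

Now let $Z$ be a finite union of disjoint defects $Z_j$, $j\geq1$. Each of them
is either a conical point of strength $a_j$, or {\em subcritical}, meaning that
(\ref{area}) holds for the balls in a neighborhood of $Z_j$. Put $q_j=q(a_j)$ in
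the first case and $q_j=0$ in the second. Let $\alpha$ take constant values
$\alpha_j$ on disjoint neighborhoods $V_j$ of the $Z_j$.

We separate the defects as in relative index theory \cite{GL}. Choose cutoffs
$\zeta_j$ and $\chi_j$ with compact support in $V_j$, such that $\zeta_j=1$ near
$Z_j$ and $\chi_j=1$ near the support of $\zeta_j$. Define
\begin{equation}
\chi_0:=1-\sum_{j\geq1}\chi_j\,,\qquad
\varphi_0:=\Big(1-\sum_{j\geq1}\zeta_j\Big)\varphi\,,\qquad
\varphi_j:=\varphi_0+\zeta_j\varphi\,.
\end{equation}
The potential $\varphi_0$ is smooth, and $\varphi_j$ has the single defect
$Z_j$. Smooth charge adds only $O(r^4)$ to the left side of (\ref{area}). By
(\ref{main}) and (\ref{jump}), the corresponding operators $\D_j$ are
admissible, and $\ind\D_j-\ind\D_0=-q_j$.

Note that $\varphi=\varphi_j$ near the support of $\chi_j$, also for $j=0$. If
$\psi$ is in the domain of $\D^*$, then by (\ref{comm}) $\chi_j\psi$ is in the
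domain of $\D_j^*=\D_j$. It is thus a graph limit of test spinors for $\D_j$,
and after a further cutoff these lie in $\T$. Hence $\D$ is self-adjoint. The
inclusion of its domain into $L^2$ is a finite sum of maps that factor through
the domains of the $\D_j$, so $\D$ is admissible.

Denote the anomaly of $\D_j$ by $\An^j_M$. From (\ref{MS}) and two applications
of (\ref{local}),
\begin{align}
\An_M(\chi_j)\simeq\An^j_M(\chi_j)&=\ind\D_j-\An^j_M(1-\chi_j)\nonumber\\
&\simeq\ind\D_j-\An^0_M(1-\chi_j)=\An^0_M(\chi_j)-q_j\,.
\end{align}
Also $\An_M(\alpha\chi_0)\simeq\An^0_M(\alpha\chi_0)$. Adding up, and using
$\varphi_0=\varphi$ near the support of $d\alpha$, we arrive at:

\medskip\noindent
{\bf Result II.} {\em For finitely many subcritical defects and conical points,
$\D$ is admissible and $\ind\D=\int\hat A-\sum_jq_j$. If $\alpha$ is smooth and
equals a constant $\alpha_j$ near each defect, then
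$\An_M(\alpha)\simeq\An^0_M(\alpha)-\sum_jq_j\alpha_j$ for every regulator. For
the Gaussian one,}
\begin{equation}
\An_M(\alpha)=\int\alpha\hat A-\sum_jq_j\alpha_j-\int d\alpha\wedge
\left(\frac{M^2}{16\pi^2}\,{}^*\!A+J\right)+O(M^{-2})\,. \label{final}
\end{equation}

The last integral contains both the Nieh--Yan term and $dA\wedge dA$. It can be
moved to the left side of (\ref{ward}), where it is a local and covariant
redefinition of the axial current. The integers $q_j$ cannot be removed in this
way, because they survive for $\alpha=1$.

%*********************************************
\section{Cosmic strings and point charges with torsion}
\label{sec:string}

For a smooth closed surface, the area inside a ball of radius $r$ is at most
$(1+o(1))\pi r^2$, uniformly in the center. The string (\ref{string}) therefore
obeys the area law if $|a|<1$. Its index is then $\int\hat A$, while its
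Nieh--Yan number (\ref{number}) is $-8\pi a\cdot{\rm area}\,\Sigma$. On a fixed
$X$ this number takes every real value as $a$ and $\Sigma$ vary. This excludes
any index formula with an additional nonzero multiple of the Nieh--Yan number,
whichever length is used to make that term dimensionless.

For stronger or more concentrated charges the outcome is different. Let $Z_1$ be
a defect near which $N\geq-C\eta$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] On an open piece $\Sigma\subset Z_1$ of a smooth surface,
$N\geq8\pi\delta_\Sigma$.
\item[(b)] Some Borel subset of $Z_1$ of Hausdorff dimension less than two
carries positive charge.
\end{enumerate}
We will construct infinitely many approximate zero modes. First we cut off
$\varphi$ away from $Z_1$, so that $Z_1$ is the only defect. By (\ref{green}),
$\varphi$ is then bounded below. Let $S\subset Z_1$ be the set of points in no
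neighborhood of which $e^{2\varphi}$ is integrable.

In case (a), let $x$ be close to an interior point of $\Sigma$, at distance
$\rho$ from $\Sigma$. Let $s$ be the distance of $y\in\Sigma$ from the foot
point of $x$. Then $|x-y|^2=(\rho^2+s^2)(1+O(\rho+s))$, and (\ref{green}) gives
\begin{equation}
\varphi(x)\geq\int_0^{s_0}\frac{s\,ds}{\rho^2+s^2}-C\geq\log\frac1\rho-C\,.
\end{equation}
As $\rho^{-2}$ is not integrable in two normal dimensions, $S$ is infinite.

In case (b) we use $g(x,y)\geq(8\pi^2|x-y|^2)^{-1}-C$. On any ball $B_r$ this
gives
\begin{equation}
\varphi\geq\frac{N_+(B_r)}{128\pi^2r^2}-C\,.
\end{equation}
In an open set where $e^{2\varphi}$ is integrable, all small balls therefore
satisfy $N_+(B_r)\lesssim r^2\log(1/r)$. There, sets of dimension less than two
carry no charge. It follows that $N_+(S)>0$. So either $S$ is infinite, or $N$
has an atom at some point $p$.

In each case there is an infinite dimensional space of finitely supported
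distributions $v$ of positive chirality that admit smooth approximations $f_i$,
with supports shrinking to that of $v$, such that
\begin{equation}
f_i\to v\ \text{ as distributions}\,,\qquad\|e^{-\varphi}f_i\|\to0\,.
\label{null}
\end{equation}
If $S$ is infinite, we take point masses on $S$. For a ball $B$ about a point of
$S$, put $w_k=1_B\min\{e^{2\varphi},k\}$. The probability density
$\sigma_k=w_k/\int w_k\,\eta$ satisfies
\begin{equation}
\|e^{-\varphi}\sigma_k\|^2\leq\Big(\int w_k\,\eta\Big)^{-1}\to0
\qquad(k\to\infty)\,.
\end{equation}
Since $e^{-\varphi}$ is bounded, we can mollify $\sigma_k$ with an arbitrarily
small change of this norm. Shrinking $B$ and multiplying by a smooth spinor
gives (\ref{null}). At an atom, $e^{-\varphi}$ vanishes faster than any power of
$|x-p|$. There, ordinary mollification gives (\ref{null}) for every distribution
supported at $p$.

Suppose that $\Pi v=0$ and that $t=Gv$ is finitely supported too. Then $v=Pt$.
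By ellipticity, the order of $v$ exceeds that of $t$ by one at each point of the
support of $t$. For point masses this forces $v=0$. At an atom, the
distributions of order $\leq k$ have dimension $2\binom{k+4}4$, and those of the
form $Pt$ have dimension at most $2\binom{k+3}4$. The condition $\Pi v=0$ costs
at most $\dim\ker P$ dimensions. Thus there are spaces $W$ of arbitrarily large
finite dimension, supported in a finite set $Y$, on which $\Pi=0$ and
$v\mapsto Gv|_{X\setminus Y}$ is injective.

Choose the $f_i$ linearly in $v\in W$, and put $\psi_i=e^{-\varphi}Gf_i\in\T$.
Then
\begin{equation}
\D\psi_i=e^{-\varphi}(f_i-\Pi f_i)\to0\,,
\end{equation}
whereas $\psi_i\to e^{-\varphi}Gv$ uniformly on compact subsets of
$X\setminus Y$. Since $e^{-\varphi}>0$ almost everywhere, $\|\psi_i\|$ is bounded
below on the unit sphere of $W$ for large $i$. For every $\epsilon>0$, the
inequality $\|\D\psi\|\leq\epsilon\|\psi\|$ therefore holds on subspaces of $\T$
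of arbitrarily large dimension. Hence $\T$ contains an orthonormal sequence
$\xi_l$ with $\D\xi_l\to0$.

Away from $Z_1$ the operator is elliptic with smooth coefficients. By Rellich's
theorem, $\xi_l\to0$ in $L^2$ on compact subsets of $X\setminus Z_1$. We may
thus localize the $\xi_l$ near $Z_1$ by means of (\ref{comm}), and restore the
original potential elsewhere. Weyl's criterion now gives:

\medskip\noindent
{\bf Result III.} {\em Suppose that $N\geq-C\eta$ near some defect, and that (a)
or (b) holds there. Then zero lies in the essential spectrum of every
self-adjoint extension of $\D$. No such extension is Fredholm, and the trace
$\An_M(1)$ does not exist for any regulator. The same holds with $-N$ in place
of $N$.}
\medskip

For strings, lines and points, this does not depend on our boundary condition.
A compact set $Z_1$ of finite two dimensional Hausdorff measure has capacity
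zero: there are smooth functions, equal to one near $Z_1$, with arbitrarily small
$H^1$ norm \cite{EG}. Each $\xi_l$ and $\D\xi_l$ is bounded, so the $\xi_l$ can
be made to vanish near $Z_1$. The conclusion then holds for {\em every}
self-adjoint realization of the operator on $X\setminus Z$.

In particular, the string (\ref{string}) has a Fredholm index if and only if
$|a|<1$. The constant $8\pi$ in the area law is optimal.

%*********************************************
\section{Comparison with the heat kernel coefficients}

The divergent term of (\ref{smooth}) has the density $M^2N/16\pi^2$. For a ball
of the size of the cutoff, the area law reads
\begin{equation}
\frac{M^2}{16\pi^2}\,N_\pm\big(B_{1/M}(x)\big)\leq\frac\kappa2<\frac12\,.
\end{equation}
The disputed term thus has a meaning after all. It is not a contribution to the
index, but it tells when the index is protected: it suffices that this term
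assigns uniformly less than half a state to each such ball. A point charge
violates the bound for large $M$, however weak the charge is. Result III shows
that the breakdown noted in Ref.~\cite{EMMV} for point charges is a property of
the Hermitian operator itself, and not only of the expansion.

The finite term provides an independent check of (\ref{jump}). In the flat
conical model $A=4a\,dr/r$, we have $dA=0$ and
\begin{equation}
\nabla^\mu\nabla_\mu A=-16a\,\frac{dr}{r^3}\,,\qquad
\tfrac14|A|^2A=16a^3\,\frac{dr}{r^3}\,.
\end{equation}
If the fields on $X$ have this form near $p$, Stokes' theorem gives
\begin{equation}
\int_{X\setminus B_\epsilon(p)}dJ=-\frac{2\pi^2}{96\pi^2}\,16\,(a^3-a)
=-\frac{a^3-a}3\,.
\end{equation}
For every integer $a$ this equals $-q(a)$, in sign and magnitude, although $q$
was found by counting polynomials. For other values of $a$, the core supplies
the difference between the cubic and the step function.

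The teleparallel frame of Refs.~\cite{CZ,OMBH}, adapted to the flat metric, has
the flux $12\pi^2r^2$ in modulus through a sphere of radius $r$. Its center is
thus a conical point with $|a|=3/2$. Inserted into a closed manifold, such a
core leaves the index unchanged.

%*********************************************
\section{Discussion}

The effect of a torsion defect on the index is governed by the dimension of the
set that carries its Nieh--Yan charge. If $N_\pm(B_r)\lesssim r^s$ with $s>2$,
the area law holds for any amount of charge, and the index is Riemannian. Charge
of one sign in dimension less than two destroys the index. In dimension two the
charge per area is a pure number, and the transition occurs at $8\pi$. Conical
points have the same scaling and produce finite integer shifts. No fundamental
length and no regulator mass enters any of these statements.

Several questions remain. The area law has the best constant, but it is not a
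necessary condition, as conical points with $1\leq|a|<2$ show. We have not
determined the anomaly for chiral angles that vary near a defect. We have also
kept the metric smooth and the manifold closed and Euclidean. The noncompact
instantons of Refs.~\cite{CZ,OMBH} are therefore not covered. Neither is the
thin limit of the spinning string of Ref.~\cite{MK}, in which $A$ itself is
concentrated on the world sheet.

\end{document}
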